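\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{expl}{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\cir}{\operatorname{circ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp crux bounds for long cycles, and Long's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_\alpha(G)$ be the least order of a subgraph of $G$ with average degree at least $\alpha\, d(G)$. Haslegrave, Hu, Kim, Liu, Luan and Wang showed that $G$ has a cycle of length at least $(1-\alpha)c_\alpha(G)/16000$. We remove the factor $16000$ for all graphs, and determine the optimal coefficient of $c_\alpha(G)$ for every fixed $\alpha$ as $d(G)\to\infty$. It is $1/(2\alpha)$ for $\alpha\le 1/2$ and $2(1-\alpha)$ for $\alpha\ge 1/2$.

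We also prove two conjectures of Long for all sufficiently large $d$: average degree $d$ forces a path of length at least $2^d-1$ in a subgraph of a hypercube, and at least $3^{d/2}-1$ in a subgraph of a torus $C_3^m$. The corresponding exact bound holds in Hamming graphs over any fixed alphabet. In the hypercube we obtain a cycle of length at least $2^{d-1}$ for every $d$.
\end{abstract}

\section{Introduction}
Finding long cycles under density conditions is one of the oldest themes of extremal graph theory. By a theorem of Erd\H{o}s and Gallai~\cite{EG}, average degree $d\ge2$ forces a cycle of length greater than $d$. The extremal graphs have dense spots on $O(d)$ vertices, and one expects much longer cycles when such spots are absent. In this paper we study exactly how much longer they must be.

\subsection{Motivations}
The absence of small dense spots is measured by a parameter due to Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{crux}.

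\begin{defn}[Crux]
Given $0<\alpha<1$ and a graph $G$ with average degree $d(G)$, let $c_\alpha(G)$ be the least number of vertices in a subgraph $H\subseteq G$ with $d(H)\ge\alpha\, d(G)$.
\end{defn}

Write $\cir(G)$ for the length of a longest cycle in $G$, where we count an edge as a cycle of length two. The main theorem of~\cite{crux}, proved using sublinear expanders, gives
\begin{equation}\label{eq:old}
\cir(G)\ge\frac{1-\alpha}{16000}\cdot c_\alpha(G).
\end{equation}
The crux has since been used to find clique subdivisions~\cite{IKKL} and dense minors~\cite{WY}. As far as we know, \eqref{eq:old} is still the best recorded bound that covers the whole range of $\alpha$. The following example limits any improvement. Put
\[
f(\alpha)=\begin{cases}1/(2\alpha)&\text{if }0<\alpha\le1/2,\\ 2(1-\alpha)&\text{if }1/2\le\alpha<1.\end{cases}
\]

\begin{expl}\label{ex:bip}
Let $G=K_{k,n}$, where $k\to\infty$ and $n/k\to\infty$. Then $\cir(G)=2k$ and $d(G)=(2-o(1))k$. A subgraph on $s$ vertices has average degree at most $s/2$, and at most $2k(1-k/s)$ if $s\ge2k$. Hence $c_\alpha(G)\ge(4\alpha-o(1))k$, and $c_\alpha(G)\ge(1-o(1))k/(1-\alpha)$ if $\alpha\ge1/2$. In both ranges, $\cir(G)\le(f(\alpha)+o(1))c_\alpha(G)$.
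\end{expl}

\begin{question}\label{q:main}
Do complete bipartite graphs have asymptotically the shortest cycles relative to their crux?
\end{question}

\subsection{Crux and cycles}
We first give a bound with no restriction on $G$ or $\alpha$. For $\alpha\ge1/2$ it is within a factor of two of Example~\ref{ex:bip}.

\begin{theorem}\label{thm:all}
For every $0<\alpha<1$, every graph $G$ with at least one edge satisfies
\[\cir(G)\ge(1-\alpha)\,c_\alpha(G).\]
\end{theorem}

Our main result on the crux answers Question~\ref{q:main} for graphs of large average degree. No relation between the degree and the order of the graph is assumed.

\begin{theorem}\label{thm:sharp}
For every $0<\alpha<1$ and $\ep>0$ there is $d_0$ such that every graph $G$ with $d(G)\ge d_0$ satisfies
\[\cir(G)\ge(f(\alpha)-\ep)\,c_\alpha(G).\]
For each $\alpha$, the constant $f(\alpha)$ is best possible.
\end{theorem}

We deduce this from a structural statement. Let $\tau^*(H)$ be the fractional vertex cover number of $H$, and note that $\cir(H)\le2\tau^*(H)$. In a suitable subgraph of almost the same density, this trivial obstruction is almost the only one.

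\begin{theorem}\label{thm:cover}
For every $\ep>0$ there is $d_0$ such that every graph $G$ with $d(G)\ge d_0$ has a subgraph $H$ with $d(H)\ge(1-\ep)d(G)$ and $2\tau^*(H)\le(1+\ep)\cir(G)$.
\end{theorem}

The closest result known to us is the hyperstability theorem of Christoph, M\"uyesser and Wigderson~\cite{CMW}. If $G$ has no cycle of length at least $L$, with $L$ large, they delete $\ep L|G|$ edges so that each component has a vertex cover of size at most $L$. This describes the whole graph, but is informative only when $L=O(d(G))$. Theorem~\ref{thm:cover} gives a single subgraph, and applies however large $\cir(G)/d(G)$ is.

\subsection{Application to Long's conjectures}
The Hamming graph $H(m,r)$ has vertex set $[r]^m$, two vertices being adjacent when they differ in exactly one coordinate. Thus $H(m,2)$ is the hypercube $Q^m$ and $H(m,3)$ is the torus $C_3^m$.

Long~\cite{Long} proved that a subgraph of $Q^m$ with \emph{minimum} degree $d$ has a path of length $2^d-1$. He conjectured that \emph{average} degree $d$ suffices, and that in $C_3^m$ average degree $d$ forces a path of length $3^{d/2}-1$; see~\cite[Conjectures 8.9 and 8.3]{Long}. His bounds for these problems were $2^{d/2}-1$ and $2^{d/4}-1$. The correct exponents were found in~\cite{crux}: taking $\alpha=1-1/d$ in~\eqref{eq:old} gives $\Omega(2^d/d)$ and $\Omega(3^{d/2}/d)$. The authors of~\cite{crux} asked whether stability methods could give exact results. We show that they do, and prove both conjectures for large $d$.

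\begin{theorem}\label{thm:long}
For every $r\ge2$ there is $d_0$ such that the following holds for all $m$ and all real $d\ge d_0$. Let $G\subseteq H(m,r)$ have average degree at least $d$, and put $N=r^{d/(r-1)}$.
\begin{enumerate}[label=\rm(\roman*),itemsep=0pt]
\item $G$ contains a path on at least $N$ vertices.
\item If $G$ is $2$-connected, then $\cir(G)\ge N$.
\item If $d/(r-1)$ is an integer, then $\cir(G)\ge N$.
\end{enumerate}
\end{theorem}

Equality holds throughout for $G=H(k,r)$ and $d=(r-1)k$. For cycles some hypothesis such as those in (ii) and (iii) is necessary, as two copies of $H(k,r)$ sharing a vertex show. For real $d$, part (i) needs some lower bound on $d$, since $K_{1,4}\subseteq Q^4$ has average degree $8/5$ and $2^{8/5}>3$. We do not settle the conjectures for small integers $d$, but in the hypercube we come within a factor of two in every case.

\begin{theorem}\label{thm:half}
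Every subgraph $G$ of a hypercube with average degree $d>0$ satisfies $\cir(G)\ge2^{d-1}$.
\end{theorem}

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} collects our tools, including several isoperimetric estimates. Theorems~\ref{thm:all}--\ref{thm:cover} are proved in Section~\ref{sec:crux}, and Theorems~\ref{thm:long} and~\ref{thm:half} in Section~\ref{sec:ham}. Section~\ref{sec:conc} states what remains open.

\section{Preliminaries}\label{sec:prelim}
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For $X\subseteq V(G)$, the external neighbourhood is $N_G(X)$ and the edge boundary is $\partial X$. When the graph is clear, $e(X)$ counts the edges inside $X$ and $e(X,Y)$ those between $X$ and $Y$. Logarithms without a base are natural. Statements involving $o(\cdot)$ refer to sequences of graphs. For Hamming graphs, $r$ is fixed, and implicit constants depend on $r$ but not on $m$.

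A graph is \emph{balanced} if none of its subgraphs has larger average degree. Passing to a connected subgraph of maximum average degree produces a balanced graph. It cannot decrease $c_\alpha$, nor increase $\cir$ or $\tau^*$. A \emph{block} of a graph is a bridge or a maximal $2$-connected subgraph. In a connected graph with a root, the \emph{top} of a block is its vertex nearest to the root.

\subsection{Elimination forests}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ such that every edge of $G$ joins a vertex to one of its ancestors. Its \emph{height} is the largest number of vertices on a path from a root to a leaf, and $\operatorname{td}(G)$ is the least possible height. We use a lemma of Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma.

\begin{lemma}[{\cite[Lemma 4]{BJMMSS}}]\label{lem:td}
If $B$ is $K_2$ or is $2$-connected, then any two distinct vertices $a,b$ are joined in $B$ by a path of length at least $\operatorname{td}(B-b)$.
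\end{lemma}

Taking $a$ adjacent to $b$ gives $\operatorname{td}(B-b)\le\cir(B)-1$ for every vertex $b$.

\subsection{Fractional matchings and sampling}
A \emph{fractional matching} is a function $x\colon E(G)\to[0,1]$ such that $x(v):=\sum_{e\ni v}x(e)\le1$ for all $v$. Its size is $|x|=\sum_e x(e)$. We need the following standard facts, see~\cite{LP}.
\begin{itemize}[itemsep=0pt]
\item The maximum of $|x|$ is $\tau^*(G)$. It is attained by some $x$ supported on at most $|G|$ edges, and by a matching if $G$ is bipartite.
\item There is a partition $V(G)=A\cup C\cup I$ with $\tau^*(G)=|A|+|C|/2$ such that every edge meeting $I$ has its other end in $A$.
\end{itemize}

The next lemma is the symmetrisation inequality followed by the contraction principle for the maps $y\mapsto\xi_v y^2$, which are $2K$-Lipschitz on $[-1,1]$.

\begin{lemma}[{\cite[Lemma 6.3 and Theorem 4.12]{LT}}]\label{lem:LT}
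Let $V$ be finite, let $(\xi_v)_{v\in V}$ be independent random variables with mean zero and $|\xi_v|\le K$, and let $(\sigma_v)_{v\in V}$ be independent uniform signs. For every non-empty $T\subseteq[-1,1]^V$,
\[\E\sup_{y\in T}\Big|\sum_v\xi_vy_v^2\Big|\le8K\cdot\E\sup_{y\in T}\Big|\sum_v\sigma_vy_v\Big|.\]
\end{lemma}

\subsection{Isoperimetry}
A \emph{subcube} of $H(m,r)$ is the copy of some $H(k,r)$ obtained by fixing $m-k$ coordinates. A vertex outside a subcube has at most one neighbour in it. For non-empty $F\subseteq H(m,r)$ and $U\subseteq[r]^m$, the edge isoperimetric inequality~\cite{STV} takes the two equivalent forms
\begin{equation}\label{eq:iso}
d(F)\le(r-1)\log_r|F|,\qquad|\partial U|\ge(r-1)|U|\log_r\big(r^m/|U|\big).
\end{equation}
Define the \emph{gap} of $F$ to be $g(F)=\log_r|F|-d(F)/(r-1)\ge0$.

A coordinate $i$ splits $F$ into induced \emph{slices} $F_1,\dots,F_r$. Let $p_j=|F_j|/|F|$, let $e_i$ be the number of edges of $F$ in direction $i$, and put
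\[h_i=-\sum_jp_j\log_rp_j,\qquad\mu_i=\mu_i(F)=\frac{2e_i}{(r-1)|F|}.\]
Ignoring empty slices, we have
\begin{equation}\label{eq:chain}
g(F)=h_i-\mu_i+\sum_jp_j\,g(F_j).
\end{equation}
This is the usual entropy approach to~\eqref{eq:iso}; compare~\cite{DS}.

\begin{lemma}\label{lem:split}
We have $\mu_i\le h_i\le1$, $|p_j-1/r|\le1-\mu_i$ and $1-h_i\le2r^2(1-\mu_i)^2$. Moreover, for each $\ep\in(0,1)$ there is $\delta=\delta(\ep,r)>0$ such that $\mu_i\le1-\ep$ implies $h_i-\mu_i\ge\delta h_i$.
\end{lemma}
\begin{proof}
The edges between two slices form a matching, so
\[\mu_i\le\phi(p):=\frac2{r-1}\sum_{j<j'}\min\{p_j,p_{j'}\}=1-\frac1{r-1}\sum_{j<j'}|p_j-p_{j'}|\le1-\big(\max_jp_j-\min_jp_j\big).\]
Thus $|p_j-1/r|\le1-\mu_i$, and $(1-h_i)\log r=\sum_jp_j\log(rp_j)\le r\sum_j(p_j-1/r)^2\le r^2(1-\mu_i)^2$.

Assume $p_1\ge\dots\ge p_r$. Such vectors form a simplex whose vertices are the uniform distributions $u_l$ on $[l]$, for $l\in[r]$. On this simplex $\phi$ is linear and the entropy $h(p)=h_i$ is strictly concave. Also $\phi(u_l)=(l-1)/(r-1)\le\log_rl=h(u_l)$, with equality only for $l\in\{1,r\}$. Hence $\phi\le h$, with equality only at $u_1$ and $u_r$. Since $\phi/h\to0$ as $p\to u_1$, compactness shows that $\phi/h$ is bounded away from $1$ where $0<h\le1-\ep/2$. Finally, if $h_i>1-\ep/2$ and $\mu_i\le1-\ep$, then $h_i-\mu_i\ge\ep/2$.
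\end{proof}

Call $F$ \emph{$\ep$-full} if $\mu_i(F)>1-\ep$ for every coordinate $i$ that is not constant on $V(F)$.

\begin{lemma}\label{lem:partition}
With $\ep,\delta$ as in Lemma~\ref{lem:split}, there is a partition $\mathcal B$ of $V(F)$ into sets inducing $\ep$-full graphs such that
\[\sum_{B\in\mathcal B}\frac{|B|}{|F|}\Big(\delta\log_r\frac{|F|}{|B|}+g(F[B])\Big)\le g(F).\]
\end{lemma}
\begin{proof}
If $F$ is $\ep$-full, take one part. Otherwise split along a non-constant coordinate with $\mu_i\le1-\ep$, and partition each non-empty slice by induction. The left-hand side is then at most $\delta h_i+\sum_jp_jg(F_j)$, which is at most $g(F)$ by~\eqref{eq:chain}.
\end{proof}

For $r=2$ the next lemma follows from a theorem of Ellis~\cite{Ellis}, later extended by Keevash and Long~\cite{KL}. We include an elementary proof for all $r$.

\begin{lemma}\label{lem:stab}
If $g(F)=o(1)$, then there is a subcube $Q$ with $|V(F)\triangle V(Q)|=o(|F|)$.
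\end{lemma}
\begin{proof}
Let $\ep=1/(4r^2)$, take $\delta$ from Lemma~\ref{lem:split}, and let $C=\max\{2/\delta,2r\}$. We claim that every non-empty $J\subseteq H(k,r)$ with $\mu_i(J)\ge1/2$ for all $i\in[k]$ satisfies
\begin{equation}\label{eq:dense}
1-|J|/r^k\le Cg(J).
\end{equation}
We use induction on $k$, the case $k=0$ being trivial. If some $\mu_i\le1-\ep$, then $g(J)\ge\delta h_i\ge\delta/2$ and we are done. Otherwise split along coordinate $1$. We have $p_j\ge1/(2r)$ for all $j$. For $i\ge2$ we have $1-\mu_i(J)=\sum_jp_j(1-\mu_i(J_j))$, so $1-\mu_i(J_j)\le2r\ep\le1/2$. Thus the induction hypothesis applies to every slice. Lemma~\ref{lem:split} also gives $h_1-\mu_1\ge(1-\mu_1)/2$, and so
\[1-\frac{|J|}{r^k}=\frac1r\sum_j\Big(1-\frac{|J_j|}{r^{k-1}}\Big)\le C\sum_jp_jg(J_j)+r(1-\mu_1)\le Cg(J).\]

Now apply Lemma~\ref{lem:partition} to $F$. The largest part $B$ has $|B|=(1-o(1))|F|$ and $g(F[B])=o(1)$. By~\eqref{eq:dense}, the smallest subcube containing $B$ is as required.
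\end{proof}

We shall also need an estimate for sets of very different sizes.

\begin{lemma}\label{lem:unbalanced}
Let $Z,W\subseteq[r]^m$ be disjoint, with $Z\ne\varnothing$, and let $0<\theta\le1/2$. In $H(m,r)$,
\[e(Z,W)\le\frac r\theta|Z|\log|Z|+|W|\Big(2+\frac{\log|Z|}{\log(1/\theta)}\Big).\]
\end{lemma}
\begin{proof}
Build a decision tree with root $Z$, repeatedly splitting each set of size at least two into its non-empty slices along a non-constant coordinate. Any vertex of $[r]^m$ descends this tree according to its own coordinates, until it reaches a leaf or its slice is empty. Call a step \emph{heavy} if it retains more than a $1-\theta$ fraction of the current set. Each node has at most one heavy step.

Consider an edge $zw$ with $z\in Z$ and $w\in W$. For each $w$, there is at most one $z$ such that $w$ reaches the leaf $\{z\}$. In all other cases $z$ and $w$ part at a node whose coordinate is the direction of $zw$. If the step of $z$ there is not heavy, charge the edge to $z$. There are at most $\theta^{-1}\log|Z|$ such steps for $z$, each charged at most $r-1$ times. Otherwise charge the edge to $w$. Then $z$ is determined by $w$ and the node, and the slice of $w$ retains less than a $\theta$ fraction. This happens at most $1+\log|Z|/\log(1/\theta)$ times for each $w$.
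\end{proof}

\section{Sharp bounds in terms of crux}\label{sec:crux}
\subsection{Proof of Theorem~\ref{thm:all}}
As in Krivelevich's work on locally expanding graphs~\cite{Kri}, we use the absence of long cycles to find a set with small neighbourhood. Lemma~\ref{lem:td} lets us control the size of this set precisely.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $G$ is connected and balanced. Let $L=\cir(G)\ge2$ and $\lambda=\alpha/(1-\alpha)$. Since $G$ is balanced, every set $X$ meets at least $d(G)|X|/2$ edges, all of which lie inside $X\cup N_G(X)$. It therefore suffices to find a non-empty $X$ with
\begin{equation}\label{eq:X}
|X|\ge\lambda|N_G(X)|\quad\text{and}\quad|X|+|N_G(X)|\le(\lambda+1)L=\frac L{1-\alpha}.
\end{equation}
If $|G|\le(\lambda+1)L$, take $X=V(G)$. Otherwise fix a root, and let $D(v)$ be the set of vertices $u\ne v$ such that every path from $u$ to the root contains $v$. Choose $v$ with $|D(v)|$ minimal subject to $|D(v)|\ge\lambda$; the root satisfies this inequality. Then $|D(u)|<\lambda$ for all $u\in D(v)$. The set $D(v)$ is the disjoint union of the sets
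\[D_B=\bigcup_{u\in V(B-v)}\big(\{u\}\cup D(u)\big)\]
over the blocks $B$ with top $v$, and $N_G(D_B)=\{v\}$.

If every $D_B$ has size less than $\lambda(L-1)$, then some union $X$ of these sets has $\lambda\le|X|<\lambda L$, and~\eqref{eq:X} holds. So suppose $|D_B|\ge\lambda(L-1)$. By Lemma~\ref{lem:td}, $B-v$ has an elimination forest of height at most $L-1$. List its vertices as $u_1,u_2,\dots$ in post-order, so that each vertex comes immediately after all its proper descendants, and put $X_j=\bigcup_{i\le j}(\{u_i\}\cup D(u_i))$. Every vertex of $N_G(X_j)$ is $v$ or a proper ancestor of $u_j$, so $|N_G(X_j)|\le L-1$. The first $j$ with $|X_j|\ge\lambda(L-1)$ has $|X_j|<\lambda L+1$, and this $X_j$ satisfies~\eqref{eq:X}.
\end{proof}

\subsection{From fractional matchings to cycles}
The next lemma turns a fractional matching with small weights into a cycle. We build short paths from matchings between random layers, and join them through a random reservoir. This scheme was used by Letzter, Methuku and Sudakov~\cite{LMS} for nearly regular expanders of at least polylogarithmic degree. Here the graph may be irregular and its degree may be a large constant.

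\begin{lemma}\label{lem:cycle}
For all $\delta,\beta\in(0,1/10)$ there is $m_0$ such that the following holds for $\Delta\ge m_0$. Let $F$ be a graph on a set $V$ of $n\ge2$ vertices with maximum degree at most $\Delta$, such that
\begin{equation}\label{eq:cut}
e(X,V\setminus X)\ge2\beta\Delta n\quad\text{whenever}\quad|X|,|V\setminus X|\ge\delta^2n/2.
\end{equation}
If $x$ is a fractional matching of $F$ with $x(e)\le1/m_0$ for all $e$, then $\cir(F)\ge2|x|-10\delta n$.
\end{lemma}
\begin{proof}
Set
\[\ell=\lceil1/\beta\rceil,\qquad c=(\beta/2)^\ell\delta^2/2,\qquad\zeta=c\delta^\ell/(4\ell),\qquad t=\lceil\ell/\zeta\rceil.\]
Asymptotics are as $m_0\to\infty$; note that~\eqref{eq:cut} forces $n\to\infty$. We may assume $2|x|\ge10\delta n$. Choose disjoint random sets $R,V_1,\dots,V_t$ by placing each vertex $v$ independently in $R$ with probability $\delta$, in each $V_i$ with probability $(1-\delta)x(v)/t$, and otherwise in none of them.

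\medskip\noindent\textbf{Step 1: the reservoir.} We show that the following holds with high probability.
\begin{itemize}
\item[$(*)$] For all disjoint $X,Y\subseteq V$ of size at least $\delta^2n$ and all $W\subseteq V$ of size at most $\zeta n$, there is an $X$--$Y$ path of length at most $\ell$ with interior in $R\setminus W$.
\end{itemize}
Let $M$ be the adjacency matrix of $F$ divided by $\Delta$, let $D$ be the diagonal matrix with entries $D_v=\one_{v\in R}/\delta$, and let
\[\Xi=\sup_{a,b\in[-1,1]^V}\big|a^{\mathsf T}M(D-I)Mb\big|.\]
By polarisation, $\Xi\le2\sup_{a\in[-1,1]^V}\big|\sum_v(D_v-1)(Ma)_v^2\big|$. For a vector $\sigma$ of independent uniform signs, each entry of $M\sigma$ has second moment at most $1/\Delta$. Lemma~\ref{lem:LT} therefore gives
\[\E\,\Xi\le\frac{16}\delta\,\E\|M\sigma\|_1\le\frac{16n}{\delta\sqrt\Delta}=o(n).\]
So with high probability $\Xi\le\zeta n$. We show that this implies $(*)$.

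Put $X_0=X$ and $X_{j+1}=X_j\cup\{v:(M\one_{X_j})_v\ge\beta\}$. As long as $|V\setminus X_j|\ge\delta^2n/2$, condition~\eqref{eq:cut} gives $2\beta\Delta n\le\Delta|X_{j+1}\setminus X_j|+\beta\Delta n$, so the set grows by at least $\beta n$. Hence $|X_\ell\cap Y|\ge\delta^2n/2$. Since $(I+M)^\ell\one_X\ge\beta^\ell\one_{X_\ell}$ entrywise, there is $j\in[\ell]$ with $\one_Y^{\mathsf T}M^j\one_X\ge cn$. Insert $D$ between consecutive factors $M$, one position at a time. Each insertion changes the value by at most $\delta^{-\ell}\Xi$, so
\[\one_Y^{\mathsf T}M(DM)^{j-1}\one_X\ge cn-\ell\delta^{-\ell}\Xi\ge3cn/4.\]
The left-hand side is $\delta^{1-j}\Delta^{-j}$ times the number of $X$--$Y$ walks of length $j$ with interior in $R$. At most $\ell|W|\Delta^j$ of these walks have an interior vertex in $W$, and they contribute at most $cn/4$. Any other walk contains the required path.

\medskip\noindent\textbf{Step 2: short paths.} Discard the edges with an end $v$ such that $x(v)<m_0^{-1/3}$. Their total $x$-weight is $o(n)$. Keeping the original values $x(v)$, give each remaining edge the weight
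\[y(uv)=\frac{t\,x(uv)}{(1-\delta)x(u)x(v)}\le2tm_0^{-1/3}=o(1).\]
Fix $i<t$. The expected $y$-weight between $V_i$ and $V_{i+1}$ is $2(1-\delta)|x|/t-o(n)=\E|V_i|-o(n)$. Given that $u$ lies in one of these two sets, its $y$-weight to the other has mean at most $1$ and variance $o(1)$. Its expected excess over $1$ is thus $o(1)$. Reducing weights to remove all excesses leaves a fractional matching in a bipartite graph. Hence a maximum matching between $V_i$ and $V_{i+1}$ misses $o(n)$ vertices of $V_i$ in expectation.

Follow these matchings from $V_1$ to $V_t$. By the inequalities of Markov and Chebyshev, with high probability we obtain a family $\mathcal P$ of disjoint $t$-vertex paths in $V\setminus R$ with $t|\mathcal P|\ge2|x|-2\delta n$. Fix an outcome for which this and $(*)$ both hold.

\medskip\noindent\textbf{Step 3: joining the paths.} We use the Depth First Search argument of~\cite{BKS}. The \emph{head} and \emph{tail} of a path in $\mathcal P$ are its first and last $\lceil\delta t\rceil$ vertices. We keep a stack of paths and a set $W$, both initially empty, and initially all paths are unexplored. If the stack is empty, push any unexplored path. Otherwise look for a \emph{connector}: a path of length at most $\ell$, with interior in $R\setminus W$, from the tail of the top path to the head of an unexplored path. If there is one, push that unexplored path and add the interior of the connector to $W$. If there is none, pop the top path and call it finished. Throughout, $|W|\le\ell n/t\le\zeta n$.

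At some moment there are equally many finished and unexplored paths. As $W$ only grows, no connector runs from a finished tail to an unexplored head. By $(*)$, each of these two families has fewer than $\delta n/t$ members. The paths on the stack thus cover at least $2|x|-4\delta n$ vertices. Together with their connectors they give a single path $P$ that uses at least $(1-2\delta)t$ vertices of each. So $P$ has at least $2|x|-6\delta n$ vertices outside $R$, and it avoids $R\setminus W$. Applying $(*)$ to the first and last $\lceil\delta^2n\rceil$ of these vertices closes a cycle of length at least $2|x|-10\delta n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:cover}}
We obtain~\eqref{eq:cut} by maximising a penalised average degree. A similar extraction appears in~\cite{WY}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
It suffices to prove the statement for $\ep<1/10$ with $1-3\ep$ in place of $1-\ep$. We may assume that $G$ is balanced. Write $d=d(G)$ and $L=\cir(G)$, and choose a non-empty induced subgraph $G'$ maximising
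\[d(G')-\ep^2d\,|G'|/L.\]
Theorem~\ref{thm:all} gives $c_{1-\ep}(G)\le L/\ep$, so the maximum is at least $(1-2\ep)d$. Hence $d'=d(G')$ and $n'=|G'|$ satisfy $(1-2\ep)d\le d'\le d$ and $n'\le2L/\ep$. If $n'\le L$ we may take $H=G'$, so assume $n'>L$.

Let $\delta=\ep^2/100$, $K=16/(\ep\delta)^2$ and $\Delta=Kd$. The set $B$ of vertices with degree greater than $\Delta$ in $G'$ has size at most $n'/K$. Put $F=G'-B$ and $n=|F|\ge n'/2$. For a partition $V(F)=X\cup Y$, the choice of $G'$ gives
\[2e(X\cup B)\le d'(|X|+|B|)-\ep^2d|X||Y|/L,\]
and likewise with $X$ and $Y$ exchanged. If $|X|,|Y|\ge\delta^2n/2$, it follows that
\[e(X,Y)\ge\frac{\ep^2d|X||Y|}L-\frac{d'|B|}2\ge dn\Big(\frac{\ep^2\delta^2}8-\frac1K\Big)=\frac{\Delta n}{K^2}.\]
So $F$ satisfies~\eqref{eq:cut} with $\beta=1/(2K^2)$.

Let $m=\lfloor\ep d/2\rfloor$ and $F_1=F$. For $i\in[m]$, take a maximum fractional matching $x_i$ of $F_i$ supported on at most $n$ edges, and delete these edges to get $F_{i+1}$. The average $x$ of $x_1,\dots,x_m$ has all weights at most $1/m$, and $|x|\ge\tau^*(F_{m+1})$. For large $d$, Lemma~\ref{lem:cycle} gives $2\tau^*(F_{m+1})\le L+10\delta n$. Let $H$ be obtained from $G'$ by deleting the supports of all the $x_i$. Then $d(H)\ge d'-2m\ge(1-3\ep)d$, and
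\[2\tau^*(H)\le L+10\delta n+2|B|\le(1+\ep)L.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:tau}
If $1/2\le\alpha<1$ and $H$ has an edge, then $c_\alpha(H)\le\lceil\tau^*(H)/(1-\alpha)\rceil$.
\end{lemma}
\begin{proof}
We may assume that $H$ is balanced, and that $|H|$ exceeds $s=\lceil\tau^*(H)/(1-\alpha)\rceil$. Let $\rho=e(H)/|H|$, and take the partition $A\cup C\cup I$ from Section~\ref{sec:prelim}. Then $|A|\le(1-\alpha)s$ and $|A|+|C|\le2\tau^*(H)\le s$. Keep $A\cup C$ and the $j=s-|A|-|C|$ vertices of largest degree in $I$. Since $e(A,I)\le\rho(|A|+|I|)$, the number of edges lost is at most
\[(1-j/|I|)\,\rho(|A|+|I|)\le\rho(|A|+|I|-j).\]
The $s$ vertices kept therefore span at least $\rho(|C|+j)=\rho(s-|A|)\ge\alpha\rho s$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Optimality is Example~\ref{ex:bip}. For the bound, let $d(G)\to\infty$, so that $c_\alpha(G)\to\infty$. If $\alpha\ge1/2$, fix a small $\eta>0$, apply Theorem~\ref{thm:cover} with $\eta$ to get $H$, and put $\alpha'=\alpha/(1-\eta)$. By Lemma~\ref{lem:tau},
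\[c_\alpha(G)\le c_{\alpha'}(H)\le\frac{(1+\eta)\cir(G)}{2(1-\alpha')}+1.\]
As $\eta$ is arbitrary, this case follows.

If $\alpha<1/2$, take a subgraph with $s=c_{1/2}(G)$ vertices and average degree at least $d(G)/2$. A random set of $\lceil2\alpha(s-1)\rceil+1$ of its vertices spans expected average degree at least $\alpha d(G)$. Hence $c_\alpha(G)\le2\alpha c_{1/2}(G)+2$, and we conclude by the case $\alpha=1/2$.
\end{proof}

\section{Subgraphs of Hamming graphs}\label{sec:ham}
To prove Theorem~\ref{thm:long}, we show that a counterexample contains almost all of a subcube with about $N$ vertices. We then either find the cycle inside this subcube, or gain $\Omega(N)$ vertices outside it. For a subcube $Q$, we write $G[Q]$ for the subgraph of $G$ induced by $V(G)\cap V(Q)$.

\subsection{Thick trees}
A \emph{thick tree} is a copy of the Cartesian product $H(3,r)\,\square\,T$, where $T$ is a tree of maximum degree at most three. The next lemma uses the standard construction for products of a cycle and a tree, see~\cite{BP}.

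\begin{lemma}\label{lem:thick}
A thick tree is Hamiltonian, and any two of its vertices are joined by a path that misses at most $r^3$ vertices.
\end{lemma}
\begin{proof}
Fix a Hamilton cycle $C$ of $H(3,r)$, and let $C_t$ be its copy at $t\in V(T)$. Suppose that a path or cycle uses an edge of $C_t$ and avoids $C_{t'}$, where $tt'\in E(T)$. We can replace that edge by a detour through all of $C_{t'}$, which uses $r^3-1\ge7$ edges of $C_{t'}$. So a path or cycle using at least three edges of each copy that it meets can absorb all the other copies. Starting from one $C_t$ gives a Hamilton cycle.

Given distinct $a\in C_{t_1}$ and $b\in C_{t_j}$, follow the path $t_1\cdots t_j$ of $T$ from $a$, going round the whole of each of $C_{t_1},\dots,C_{t_{j-1}}$. Choose the last of these directions so as not to enter $C_{t_j}$ at $b$. Take the longer arc of $C_{t_j}$ to $b$, and absorb the other copies.
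\end{proof}

A \emph{defect} of $F\subseteq H(k,r)$ is an ordered pair $(v,w)$ with $v\in V(F)$ such that $vw$ is an edge of $H(k,r)$ but not of $F$. There are $((r-1)k-d(F))|F|$ defects. For $k\ge2$, the graph $H(k,r)$ is Hamiltonian and edge-transitive. The image of a Hamilton cycle under a uniformly random automorphism thus contains each edge with probability $2/((r-1)k)$. We call it a \emph{random Hamilton cycle}.

\begin{lemma}\label{lem:tile}
Let $k\ge6$ and let $F\subseteq H(k,r)$ have $b$ defects. Then $F$ contains vertex-disjoint thick trees $\Gamma_1,\Gamma_2,\dots$ that cover all but $O(b/k)$ vertices of $F$ and satisfy $\sum_j|\partial V(\Gamma_j)|=O(b)$, where boundaries are taken in $H(k,r)$.
\end{lemma}
\begin{proof}
Choose three directions carrying at most $3b/k$ defects in total. Call the subcubes spanned by these directions \emph{tiles}, and call a tile \emph{intact} if it is a subgraph of $F$. A tile that meets $V(F)$ and is not intact contains a defect, so there are at most $3b/k$ such tiles.

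The tiles are the vertices of a copy $H'$ of $H(k-3,r)$, which has degree $\Delta=(r-1)(k-3)$. Let $F'\subseteq H'$ consist of the intact tiles, with two joined if all $r^3$ edges between them lie in $F$. A defect of $F'$ either contains a defect of $F$, or ends at a non-intact tile meeting $V(F)$. So $F'$ has $b'\le b+3\Delta b/k\le3rb$ defects.

A random Hamilton cycle of $H'$ shows that some Hamilton cycle carries at most $2b'/\Delta$ defects of $F'$. Either this cycle lies in $F'$, and we delete one of its edges, or its intersection with $F'$ consists of at most $b'/\Delta$ paths. In both cases we get a spanning linear forest of $F'$. Extend it to a maximal forest in $F'$ of maximum degree at most three. At most $b'/\Delta$ edges are added, so at most $2b'/\Delta$ vertices have degree three. By maximality, every edge of $F'$ between different trees meets such a vertex, so there are at most $2b'$ of these edges. The boundaries in $H'$ of the trees thus have total size at most $b'+4b'$. The corresponding thick trees are as required.
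\end{proof}

\begin{cor}\label{cor:near}
There is $\sigma_0=\sigma_0(r)>0$ such that, for $k\ge6$, every $F\subseteq H(k,r)$ with $d(F)\ge(r-1)k-\sigma_0$ contains a thick tree on at least $r^{d(F)/(r-1)}$ vertices.
\end{cor}
\begin{proof}
Let $\sigma=(r-1)k-d(F)$. If $\sigma=0$, then $F=H(k,r)$ has a spanning thick tree, so assume $\sigma>0$. There are at most $\sigma r^k$ defects, and $|F|\ge(1-O(\sigma))r^k$ by~\eqref{eq:iso}. Apply Lemma~\ref{lem:tile} and put $\theta_j=|\Gamma_j|/r^k$. Then $\sum_j\theta_j\ge1-O(\sigma)$, while~\eqref{eq:iso} gives $\sum_j\theta_j\log(1/\theta_j)=O(\sigma)$. So the largest $\theta_j$ equals $1-\gamma$ with $\gamma=O(\sigma)$. If $\gamma>0$, then applying~\eqref{eq:iso} to the complement of this thick tree gives $\gamma\log(1/\gamma)=O(\sigma)$. Hence $\gamma=O(\sigma/\log(1/\sigma))$. For small $\sigma_0$ this implies $1-\gamma\ge r^{-\sigma/(r-1)}$.
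\end{proof}

\begin{cor}\label{cor:cover}
Let $F\subseteq H(m,r)$ have $n\to\infty$ vertices and gap $o(\log n)$. Then all but $o(n)$ vertices of $F$ can be covered by disjoint cycles, each of length at least $n^{0.98}$.
\end{cor}
\begin{proof}
Fix $\ep>0$ and apply Lemma~\ref{lem:partition}. The parts of size less than $n^{0.99}$ contain $o(n)$ vertices in total. Let $B$ be any other part, and let $k$ be the dimension of the smallest subcube containing it. In this subcube $F[B]$ has at most $\ep(r-1)k|B|$ defects. The thick trees from Lemma~\ref{lem:tile} thus miss $O(\ep|B|)$ vertices of $B$. By~\eqref{eq:iso}, those with $|\Gamma_j|<r^{0.99k}$ have boundary at least $0.01k|\Gamma_j|$, so they cover $O(\ep|B|)$ vertices. The others have at least $|B|^{0.99}\ge n^{0.98}$ vertices and are Hamiltonian. As $\ep$ is arbitrary, the result follows.
\end{proof}

\subsection{Stability}
\begin{prop}\label{prop:stab}
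Let $d\to\infty$ and $N=r^{d/(r-1)}$, and let $G\subseteq H(m,r)$ satisfy $d(G)\ge d-o(1)$. If $\cir(G)\le(1+o(1))N$, then there is a subcube $Q$ of dimension $d/(r-1)+o(1)$ such that $G[Q]$ contains a thick tree on at least $(1-o(1))N$ vertices. In particular, $\cir(G)\ge(1-o(1))N$ in all cases.
\end{prop}
\begin{proof}
The last sentence follows from the rest by Lemma~\ref{lem:thick}, on passing to a subsequence. Decreasing $d$ by $o(1)$, we may assume $d(G)\ge d$.

\medskip\noindent\textbf{Step 1: a well-connected subgraph.} We adapt an argument of Mader~\cite{Mader}. Let $s=\lceil N^{0.9}\rceil$ and $M=d^2s$. Choose $F\subseteq G$ with as few vertices as possible subject to
\[|F|\ge M\quad\text{and}\quad2e(F)\ge d(|F|-s).\]
The graph $G$ itself qualifies, since $|G|\ge N$. We have $d(F)\ge d-1/d$, and so $|F|\ge(1-o(1))N$.

Any two disjoint sets of at least $M$ vertices are joined in $F$ by $s$ disjoint paths. Otherwise, by Menger's theorem, $F$ is the union of two induced subgraphs $F_1,F_2$, each with at least $M$ vertices, that share fewer than $s$ vertices. Both are smaller than $F$, so minimality gives $2e(F)<d(|F_1|+|F_2|-2s)\le d(|F|-s)$, a contradiction.

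\medskip\noindent\textbf{Step 2: merging cycles.} We claim that any family of disjoint cycles in $F$, each of length at least $M$, has total length $\Lambda\le(1+o(1))N$. Every cycle of $G$ has length at most $2N$, so by passing to a subfamily it suffices to treat $\Lambda\le4N$. There are then at most $N^{0.1}$ cycles.

While there are at least two, choose one of them, $C$. Take $s$ disjoint paths from $C$ to the union of the others, with interiors avoiding all the cycles. At least $N^{0.8}$ of these paths end on the same cycle $C'$. Divide each of $C$ and $C'$ into $O(N^{0.3})$ arcs with at most $N^{0.7}$ vertices. Two of the paths join the same pair of arcs. Using them, we replace $C$ and $C'$ by one cycle of length at least $|C|+|C'|-2N^{0.7}\ge M$, disjoint from the others. We end with a single cycle of length at least $\Lambda-2N^{0.8}$, which proves the claim.

\medskip\noindent\textbf{Step 3: the order of $F$.} Let $Z$ be the set of vertices covered by a maximal family as in Step 2, and let $W=V(F)\setminus Z$. Then $|Z|\le(1+o(1))N$, so $2e(Z)\le(d+o(1))|Z|$ by~\eqref{eq:iso}. If $F[W]$ has an edge, then Theorem~\ref{thm:all} gives $c_{0.99}(F[W])\le100M$, and hence
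\[0.99\,d(F[W])\le(r-1)\log_r(100M)=(0.9+o(1))d.\]
So $2e(W)\le0.92d|W|$, and consequently
\[2e(Z,W)\ge0.07d|W|-o(|Z|).\]
In particular $Z\ne\varnothing$. Lemma~\ref{lem:unbalanced} with $\theta=1/d$ gives $e(Z,W)\le O(d^2|Z|)+o(d|W|)$. Therefore $|W|=O(dN)$, and $g(F)=O(\log d)=o(\log|F|)$.

By Corollary~\ref{cor:cover}, almost all of $F$ is covered by disjoint cycles of length at least $|F|^{0.98}\ge M$. Step 2 now gives $|F|=(1+o(1))N$, and so $g(F)=o(1)$.

\medskip\noindent\textbf{Step 4: the subcube.} Take $Q$ from Lemma~\ref{lem:stab}. Its dimension $k$ satisfies $r^k=(1+o(1))N$, that is, $(r-1)k=d+o(1)$. The set $U=V(F)\setminus V(Q)$ has size $o(N)$. It spans at most $d|U|/2$ edges by~\eqref{eq:iso}, and sends at most $|U|$ edges to $Q$. Hence
\[2e(F[Q])\ge(d-1/d)|F|-(d+2)|U|=d\,|F[Q]|-o(N).\]
Thus $d(F[Q])\ge(r-1)k-o(1)$, and Corollary~\ref{cor:near} provides the thick tree.
\end{proof}

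\subsection{Proof of Theorem~\ref{thm:long}}
Suppose that one of the three statements has a sequence of counterexamples $G$ with $d\to\infty$. In each case $\cir(G)<N$. In case (i), we may assume that $G$ is connected.

In case (iii), replace $G$ by a non-empty subgraph with as few vertices as possible subject to
\begin{equation}\label{eq:block}
2e(G)>d(|G|-1).
\end{equation}
By minimality, $G$ is now $2$-connected and has minimum degree greater than $d/2$. By~\eqref{eq:iso} its order is exponential in $d$, so $d(G)\ge d-o(1)$.

In all cases, Proposition~\ref{prop:stab} gives a subcube $Q$ of dimension $k=d/(r-1)+o(1)$ and a thick tree $\Gamma\subseteq G[Q]$ with $|\Gamma|\ge(1-o(1))N$. Let $W=V(G)\setminus V(Q)$. Each vertex of $W$ has at most one neighbour in $Q$, so
\begin{equation}\label{eq:W}
2e(W)+2|W|\ge2e(G)-2e(G[Q]).
\end{equation}
We claim that $W\ne\varnothing$ and $d(G[W])\ge d-3$.

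In cases (i) and (ii) we have $d(G[Q])<d$, since otherwise Corollary~\ref{cor:near} and Lemma~\ref{lem:thick} give a cycle of length at least $N$. As $d(G)\ge d$, the right-hand side of~\eqref{eq:W} exceeds $d|W|$, and the claim follows.

In case (iii), integrality gives $(r-1)k=d$, so $Q$ is $d$-regular and has exactly $N$ vertices. Suppose that $W=\varnothing$. By~\eqref{eq:block}, $G$ has fewer than $d$ defects in $Q$. Since $Q$ is $d$-edge-connected, $G$ spans $Q$, and so it misses fewer than $d/2$ edges of $Q$. A random Hamilton cycle of $Q$ then uses fewer than one missing edge in expectation. So $\cir(G)=N$, a contradiction. Thus $W\ne\varnothing$. The minimum degree of $G[W]$ exceeds $d/2-1$, so $|W|\ge d$ by~\eqref{eq:iso}. By~\eqref{eq:block}, the right-hand side of~\eqref{eq:W} exceeds $d|W|-d$, and the claim follows again.

Apply the last part of Proposition~\ref{prop:stab} to $G[W]$. As $r^{1/(r-1)}\le2$, we find a cycle $C\subseteq G[W]$ of length at least $(1/8-o(1))N$. In case (i), a shortest path from $C$ to $\Gamma$, together with $C$ and a Hamilton cycle of $\Gamma$, yields a path on at least $(9/8-o(1))N$ vertices. In cases (ii) and (iii), there are two disjoint paths from $C$ to $\Gamma$ whose interiors avoid both. Join their ends by the longer arc of $C$ and by the path in $\Gamma$ from Lemma~\ref{lem:thick}. The resulting cycle has length at least
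\[|\Gamma|-r^3+|C|/2\ge(17/16-o(1))N.\]
Each case gives a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:half}}
As in Long's proof for minimum degree~\cite{Long}, we seek a path between prescribed vertices, separate them by a coordinate, and use induction on blocks. To handle average degree, we make both sides of the cut connected and average over the edges of the cut.

Let $B$ be $K_2$ or a $2$-connected subgraph of a hypercube. Write $\lambda_B(a,b)$ for the largest number of vertices on an $a$--$b$ path in $B$, and let $\ell(B)=\min_{a\ne b}\lambda_B(a,b)$. If $B$ is $2$-connected, then each vertex lies on an $a$--$b$ path. So $\lambda_B(a,b)\le3$ would make every other vertex a common neighbour of $a$ and $b$, which forces $B=C_4$. Hence $\ell(B)\ge4$ unless $B$ is $K_2$ or $C_4$.

\begin{lemma}\label{lem:ab}
If $B\ne C_4$, then $4^{e(B)}\le(2\ell(B))^{|B|-1}$.
\end{lemma}
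\begin{proof}
We use induction on $|B|$. Equality holds for $K_2$, so let $B$ be $2$-connected, with $\ell=\ell(B)=\lambda_B(a,b)\ge4$. The edges in a direction in which $a$ and $b$ differ form a matching that separates $a$ from $b$. Let $M$ be a minimal subset of it that still separates them. Then $B-M$ has exactly two components, which we root at $a$ and $b$, and each edge of $M$ joins these components.

For each block $D$ of $B-M$ with top $t$, and each $v\in V(D-t)$, put $x(v)=\ell(D)$ if $D\ne C_4$, and $x(v)=\lambda_D(t,v)$ if $D=C_4$. Also put $x(a)=x(b)=1$. Then $4^{e(D)}\le\prod_{v\in V(D-t)}2x(v)$. This holds by induction if $D\ne C_4$, and it reads $256\le384$ if $D=C_4$. Therefore
\begin{equation}\label{eq:prod}
4^{e(B)}\le4^{|M|}\prod_{v\ne a,b}2x(v),
\end{equation}
with a factor $3/2$ to spare if some block of $B-M$ is $C_4$.

There are two disjoint paths in $B$ from $\{a,b\}$ to any such block $D$, so $\ell(D)\le\ell$. As $\ell\ge4$, we get $x(v)\le\ell$ for all $v$. Each $v$ is joined to its root in $B-M$ by a path on at least $x(v)$ vertices, so
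\[x(u)+x(v)\le\ell\quad\text{for all }uv\in M.\]
Group the factors on the right of~\eqref{eq:prod} according to $M$.
\begin{itemize}[itemsep=0pt]
\item An unmatched vertex $v\ne a,b$ contributes $2x(v)\le2\ell$.
\item An edge $uv\in M$ avoiding $a$ and $b$ contributes $16x(u)x(v)\le(2\ell)^2$.
\item An edge of $M$ from $a$ or $b$ to a vertex $v\ne a,b$ contributes $8x(v)\le(2\ell)^2$.
\item The edge $ab$, if it lies in $M$, contributes $4\le2\ell$.
\end{itemize}
This proves the lemma if $ab\in M$, or if $a$ or $b$ is unmatched.

Otherwise $M$ contains distinct edges $aa'$ and $bb'$, and it suffices that $64x(a')x(b')\le(2\ell)^3$. Since $x(a'),x(b')\le\ell-1$, this fails only if $\ell\in\{4,5\}$ and $x(a')=x(b')=\ell-1$, and then by a factor of at most $9/8$. We are thus done if some block of $B-M$ is $C_4$. If none is, then $x$ never takes the value $3$, so $\ell=5$. The block defining $x(a')=4$ contains another vertex $v$ with $x(v)=4$. A partner of $v$ in $M$ would have $x$-value $1$, but $a$ and $b$ are matched elsewhere. So $v$ is unmatched. It contributes $8$ rather than $10$, which again makes up the loss.
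\end{proof}

Now let $G$ be as in Theorem~\ref{thm:half}, and put $L=\cir(G)$. Taking $a$ and $b$ adjacent shows that $\ell(B)\le L$ for each block $B$ of $G$. Hence $4^{e(B)}\le(2L)^{|B|-1}$, and this also holds if $B=C_4$, since then $L\ge4$. Multiplying over the blocks gives $4^{e(G)}\le(2L)^{|G|}$, that is, $L\ge2^{d-1}$.\qed

\section{Concluding remarks}\label{sec:conc}
We have determined the optimal constant in the crux bound for cycles, and proved Long's conjectures, when the average degree is large. Two problems remain. First, we do not know whether the hypothesis of large degree in Theorem~\ref{thm:sharp} can be weakened to large circumference, or whether the ratio $\cir(G)/(f(\alpha)c_\alpha(G))$ is at least $1-o(1)$ uniformly as $\alpha\to1$. For $\alpha\ge1/2$, Theorem~\ref{thm:all} shows that at most a factor of two is at stake. Second, we have not computed the threshold $d_0$ in Theorem~\ref{thm:long}, and our proof does not cover integers $d$ below it. It would be interesting to know whether the induction in Lemma~\ref{lem:ab} can be refined to reach them.

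\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\footnotesize

\bibitem{BP}
V.~Batagelj, T.~Pisanski,
\newblock Hamiltonian cycles in the Cartesian product of a tree and a cycle.
\newblock \emph{Discrete Mathematics}, 38, (1982), 311--312.

\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich, B.~Sudakov,
\newblock Long cycles in subgraphs of (pseudo)random directed graphs.
\newblock \emph{Journal of Graph Theory}, 70, (2012), 284--296.

\bibitem{BJMMSS}
M.~Bria\'nski, G.~Joret, K.~Majewski, P.~Micek, M.~T.~Seweryn, R.~Sharma,
\newblock Treedepth vs circumference.
\newblock \emph{Combinatorica}, 43, (2023), 659--664; arXiv:2211.11410.

\bibitem{CMW}
M.~Christoph, A.~M\"uyesser, Y.~Wigderson,
\newblock Robustness and hyperstability for the Erd\H{o}s--Gallai theorem.
\newblock arXiv preprint, arXiv:2607.02483.

\bibitem{DS}
S.~Diskin, W.~Samotij,
\newblock Isoperimetry in product graphs.
\newblock arXiv:2407.02058.

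\bibitem{Ellis}
D.~Ellis,
\newblock Almost isoperimetric subsets of the discrete cube.
\newblock \emph{Combinatorics, Probability and Computing}, 20, (2011), 363--380.

\bibitem{EG}
P.~Erd\H{o}s, T.~Gallai,
\newblock On maximal paths and circuits of graphs.
\newblock \emph{Acta Math. Acad. Sci. Hungar.}, 10, (1959), 337--356.

\bibitem{crux}
J.~Haslegrave, J.~Hu, J.~Kim, H.~Liu, B.~Luan, G.~Wang,
\newblock Crux and long cycles in graphs.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 36, (2022), 2942--2958; arXiv:2107.02061.

\bibitem{IKKL}
S.~Im, J.~Kim, Y.~Kim, H.~Liu,
\newblock Crux, space constraints and subdivisions.
\newblock arXiv:2207.06653.

\bibitem{KL}
P.~Keevash, E.~Long,
\newblock A stability result for the cube edge isoperimetric inequality.
\newblock \emph{Journal of Combinatorial Theory, Series A}, 155, (2018), 360--375.

\bibitem{Kri}
M.~Krivelevich,
\newblock Long cycles in locally expanding graphs, with applications.
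\newblock \emph{Combinatorica}, 39, (2019), 135--151.

\bibitem{LT}
M.~Ledoux, M.~Talagrand,
\newblock \emph{Probability in Banach Spaces}.
\newblock Springer, (1991).

\bibitem{LMS}
S.~Letzter, A.~Methuku, B.~Sudakov,
\newblock Nearly Hamilton cycles in sublinear expanders, and applications.
\newblock arXiv:2503.07147.

\bibitem{Long}
E.~Long,
\newblock Long paths and cycles in subgraphs of the cube.
\newblock \emph{Combinatorica}, 33, (2013), 395--428.

\bibitem{LP}
L.~Lov\'asz, M.~D.~Plummer,
\newblock \emph{Matching Theory}.
\newblock North-Holland, (1986).

\bibitem{Mader}
W.~Mader,
\newblock Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte.
\newblock \emph{Abh. Math. Sem. Univ. Hamburg}, 37, (1972), 86--97.

\bibitem{STV}
R.~Squier, B.~Torrence, A.~Vogt,
\newblock The number of edges in a subgraph of a Hamming graph.
\newblock \emph{Applied Mathematics Letters}, 14, (2001), 701--705.

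\bibitem{WY}
X.~Wang, D.~Yang,
\newblock Embedding dense minors via crux.
\newblock arXiv preprint, arXiv:2610.39957.

\end{thebibliography}
\end{document}
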